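\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}
\usepackage[centering, hmargin=1.2in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
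\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[The Strong Linear Syzygy Conjecture]{The Strong Linear Syzygy Conjecture
  Fails along Every Projective Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We disprove the strong linear syzygy conjecture of Eisenbud, Koh, and
  Stillman.  More precisely, we show that every positive-dimensional projective
  variety, suitably embedded, is the locus of generators annihilated by a linear
  form in a module that has at most $k$ generators and is minimal among those
  with a linear $k$-th syzygy.  We also give an explicit counterexample in six
  variables and a family of counterexamples defined by general alternating
  matrices.
\end{abstract}

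\maketitle

\section{Introduction}
\label{s:intro}

\noindent
A graded module with few generators rarely has a long linear strand in its
minimal free resolution.  The basic instance is Green's Vanishing Theorem
\cite[Theorem~3.a.1]{G1}: for the section module of a line bundle on a variety,
the length of the linear strand is less than the number of generators of lowest
degree.  The reason is that no such generator is annihilated by a linear form.
Eisenbud, Koh, and Stillman proposed a series of conjectures \cite{EK1} (see
also \cite{EK2}) predicting how many annihilating linear forms must appear when
this bound is exceeded.  Green \cite{G2} proved the one that predicts the
dimension of the family of annihilators.  The strong form also predicts the
shape of this family.  Our main goal is to show that, on the contrary, the
family can lie over any projective variety.

To state the results, let $V$ be a finite-dimensional vector space over a field
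$\kk$, let $S := \Sym(V)$, and let $M = \bigoplus_{j \geq 0} M_j$ be a finitely
generated graded $S$-module with $m := \dim M_0$.  We say that $M$ has a
\define{linear $k$-th syzygy} if
\[
K_k(M) := \Tor^S_k(M,\kk)_k = \Ker \bigl( \partial \colon \Wedge^k V \otimes M_0
\longrightarrow \Wedge^{k-1} V \otimes M_1 \bigr)
\]
is nonzero, where $\partial$ is the Koszul differential.  We call $M$
\define{$k$-minimal} if it has a linear $k$-th syzygy but no submodule generated
by a proper subspace of $M_0$ has one.  For a nonzero $u \in M_0$ and an integer
$j \geq 1$, set
\[
a(u) := \dim \{ v \in V : vu = 0 \} \qquad \text{and} \qquad Z_j := \{ [u] \in
\PP(M_0) : a(u) \geq j \} \, .
\]
Green's Linear Syzygy Theorem (see \cite{G2} or Theorem~7.1 in \cite{E}) states
that, if $m \leq k$ and $M$ has a linear $k$-th syzygy, then the cone $\{ v
\otimes u : vu = 0 \} \subseteq V \otimes M_0$ of rank one relations has
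dimension at least $k$.  Equivalently,
\begin{equation}
  \tag{$\ast$}
  \label{e:green}
  \dim Z_{k-i} \geq i \quad \text{for some $0 \leq i < m$.}
\end{equation}
The Strong Linear Syzygy Conjecture asserts that a minimal module satisfies
\eqref{e:green} with $i = m-1$.

\begin{conjecture}[Eisenbud--Koh--Stillman]
  \label{c:strong}
  If $M$ is $k$-minimal and $m \leq k$, then every element of $M_0$ is
  annihilated by at least $k-m+1$ independent linear forms.
\end{conjecture}

\noindent
This is our paraphrase; \cite{EK1} contains several related strengthenings, and
we have not compared our wording with the printed text.  So that little depends
on the formulation, we refute each of the following two weaker statements.
\begin{enumerate}
\item[(A)] If $M$ is $k$-minimal and $m \leq k$, then every element of $M_0$ is
  annihilated by some nonzero linear form.
\item[(B)] If $M$ has a linear $k$-th syzygy and $m \leq k$, then $Z_{k-i}$
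  contains a \emph{linear} space of dimension $i$ for some $0 \leq i < m$.
\end{enumerate}
To deduce (B) from the conjecture, pass to a $k$-minimal submodule.  Our main
result is:

\begin{theorem}
  \label{t:main}
  Let $X \subsetneq \PP^{m-1}$ be a nondegenerate variety of dimension $s \geq
  1$.  For every $k \geq \max(m, s^2+s)$, there is a $k$-minimal module $M$,
  over some polynomial ring, such that $\PP(M_0) = \PP^{m-1}$ and
  \[
  a(u) =
  \begin{cases}
    k-s & \text{if $[u] \in X$,} \\
    0 & \text{if $[u] \notin X$.}
  \end{cases}
  \]
  Each such module is a counterexample to both {\upshape (A)} and {\upshape
    (B)}.
\end{theorem}

\noindent
The rank one relations of these modules have dimension exactly $k$, so every
positive-dimensional projective variety appears in the equality case of Green's
theorem.  If $X$ is a curve, or if $m \geq s^2+s$ (which holds after a high
Veronese re-embedding), then the hypothesis on $k$ is just $k \geq m$.  We do
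not know whether the term $s^2+s$ is needed for the remaining embeddings.
Taking $X$ to be a plane conic shows that no condition of the form $k \gg m$
can rescue (A).  The theorem also determines the pairs $(m,k)$ for which
Conjecture~\ref{c:strong} is true; see Corollary~\ref{c:pairs}.

The modules in Theorem~\ref{t:main} typically require many variables, and they
are built by hand.  Our second goal is to show that counterexamples can also be
very small or very natural.

\begin{theorem}
  \label{t:explicit}
  Statements {\upshape (A)} and {\upshape (B)} both fail for
  \begin{enumerate}
  \item[(a)] a module with $m = k = 3$ over a polynomial ring in six variables,
    and
  \item[(b)] the module defined by $k$ general alternating $(2\delta \times
    2\delta)$-matrices, where $m = k \geq 4$ is even and $\binom{2\delta}{k-2} <
    \binom{\delta + k/2}{k-1}$.
  \end{enumerate}
\end{theorem}

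\noindent
The inequality in (b) holds for all $\delta \gg 0$; for $k = 4$ it holds when
$\delta \geq 9$.  We know of no earlier counterexample to
Conjecture~\ref{c:strong}.  The nearest negative result that we know is
McCullough's disproof \cite{Mc} of Herzog's conjecture, which concerns the Betti
numbers in a linear strand rather than annihilators.

To prove Theorem~\ref{t:main}, we regard the multiplication $V \otimes M_0 \to
M_1$ as a matrix of linear forms on $\PP(M_0)$.  Its cokernel $\sG$ has fibre
dimension $a(u)$ at $[u]$, and every $0$-regular sheaf arises in this way.  The
$k$-th exterior power of the matrix is a complex whose hypercohomology computes
the dual of $K_k(M)$.  Extracting cohomology from a complex that is not exact,
by bounding the supports of its homology, is a technique of Gruson, Lazarsfeld,
and Peskine \cite{GLP} (see also \cite[Appendix~B]{L}); Yang \cite{Y} uses
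symmetric powers of linear complexes in a similar spirit.  In our situation,
exactly one term survives, namely a top cohomology group on $X$ involving the
relations of $\sG$; see Theorem~\ref{t:criterion}.  It is nonzero when these
relations are sufficiently negative.  We make them negative, without disturbing
the regularity or the fibres of $\sG$, by attaching an embedded component along
a divisor of large degree in $X$.

\subsection*{Conventions}
The field $\kk$ is algebraically closed and has arbitrary characteristic.
Varieties are reduced and irreducible, and $\PP(U)$ is the space of lines in
$U$.  For a vector bundle $F$, the divided power $D^i F$ is the subbundle of
symmetric tensors in $F^{\otimes i}$.  A coherent sheaf $\sG$ on projective
space is $0$-regular if $H^i(\sG(-i)) = 0$ for all $i > 0$.

\section{Linear Syzygies as Cohomology}
\label{s:cohomology}

\noindent
This section converts the existence of a linear syzygy into the nonvanishing of
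a cohomology group on the locus of annihilated generators.

Set $\PP := \PP(M_0)$.  The transpose $M_1^* \to V^* \otimes M_0^*$ of the
multiplication map is a matrix of linear forms
\[
\varphi \colon M_1^* \otimes \sO_{\PP}(-1) \longrightarrow V^* \otimes
\sO_{\PP} \, ,
\]
and we call $\sG := \Coker \varphi$ the \define{annihilator sheaf} of $M$.  Its
fibre at $[u]$ is dual to $\{ v \in V : vu = 0\}$, so it has dimension $a(u)$.
Conversely, every matrix of linear forms on $\PP$ arises from a module $M = M_0
\oplus M_1$, because any bilinear map $V \otimes M_0 \to M_1$ defines such a
module.  Up to sign, the transpose of $\partial$ is $w \otimes \eta \mapsto
\varphi(w) \wedge \eta$.  Hence, for all $k \geq 1$, we have
\begin{equation}
  \tag{$\dagger$}
  \label{e:dual}
  K_k(M)^* = \Coker \bigl( M_1^* \otimes \Wedge^{k-1} V^* \longrightarrow
  \Wedge^k V^* \otimes M_0^* \bigr) \, .
\end{equation}

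For a map $\psi \colon F \to E$ of vector bundles on a noetherian scheme $Y$,
let $\Wedge^k \psi$ be the Schur complex \cite{ABW} with the term $D^i F \otimes
\Wedge^{k-i} E$ in homological degree $i$ for $0 \leq i \leq k$.  Its
differential is the inclusion $D^i F \subseteq D^{i-1} F \otimes F$ followed by
$\psi$ and exterior multiplication.  This construction commutes with base change
and satisfies $\Wedge^k (\psi \oplus \psi') \cong \bigoplus_j \Wedge^{k-j} \psi
\otimes \Wedge^j \psi'$.  If $\psi'$ is the identity on a free module and $j
\geq 1$, then $\Wedge^j \psi'$ is contractible: in rank one it consists of a
single isomorphism, and the general case follows from the direct sum formula.

\begin{lemma}
  \label{l:local}
  Let $\psi \colon F \to E$ be a map of vector bundles on $Y$ and let $0 \leq
  \rho \leq k$.  Assume that every fibre of $\Coker \psi$ has dimension at most
  $\rho$.
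  \begin{enumerate}
  \item[(a)] The homology sheaf $\sH_i(\Wedge^k \psi)$ is zero for $i < k -
    \rho$.
  \item[(b)] For any closed subscheme $X \subseteq Y$, we have
    $\sH_{k-\rho}(\Wedge^k \psi) \otimes \sO_X \cong \sH_{k-\rho}\bigl( \Wedge^k
    (\psi|_X) \bigr)$.
  \item[(c)] If $\Coker \psi$ is locally free of rank $\rho$, then
    $\sH_{k-\rho}(\Wedge^k \psi) \cong D^{k-\rho}(\Ker \psi) \otimes \det
    (\Coker \psi)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Over a local ring of $Y$, the map $\psi$ is the direct sum of an identity map
  and a map $\psi_0$ whose target has rank at most $\rho$.  Thus $\Wedge^k \psi$
  is the direct sum of $\Wedge^k \psi_0$ and a contractible complex.  The terms
  of $\Wedge^k \psi_0$ vanish in degrees less than $k-\rho$, which gives (a).
  It also shows that the homology in degree $k - \rho$ is a cokernel, so the
  natural base change map in (b) is an isomorphism.

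  For (c), the kernel of $\psi$ is a subbundle of $F$, and $D^{k-\rho}(\Ker
  \psi) \otimes \Wedge^{\rho} E$ consists of cycles.  This gives a globally
  defined map from that bundle to $\sH_{k-\rho}(\Wedge^k \psi)$.  Locally,
  $\psi_0$ is the zero map $\Ker \psi \to \Coker \psi$.  The decomposition above
  then shows that our map is surjective and has the same kernel as the
  projection onto $D^{k-\rho}(\Ker \psi) \otimes \Wedge^{\rho} (\Coker \psi)$.
\end{proof}

We apply this lemma to $\varphi$.  From now on, $\sH_i$ denotes $\sH_i(\Wedge^k
\varphi)$.  By Lemma~\ref{l:local}(a), applied on the complement of $Z_{k-i}$,
the sheaf $\sH_i$ is supported in $Z_{k-i}$ whenever $i < k$.

\begin{proposition}
  \label{p:spectral}
  Let $2 \leq m \leq k$ and $0 \leq s < k$.  If the support of $\sG$ has
  dimension at most $s$ and every fibre of $\sG$ has dimension at most $k-s$,
  then $K_k(M)^* \cong H^s \bigl( \PP, \sH_s(1) \bigr)$.
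\end{proposition}

\begin{proof}
  We compute the hypercohomology $\mathbb{H}^0$ of $C := (\Wedge^k \varphi)
  \otimes \sO_{\PP}(1)$ in two ways.  The term $C_i$ is a direct sum of copies
  of $\sO_{\PP}(1-i)$, and $H^p(C_i)$ contributes in total degree $p-i$.  This
  group vanishes unless either $p = 0$ and $i \leq 1$, or $p = m-1$ and $i \geq
  m+1$.  In the second case, the total degree is at most $-2$.  It follows that
  $\mathbb{H}^0(C) = \Coker \bigl( H^0(C_1) \to H^0(C_0) \bigr)$, which equals
  $K_k(M)^*$ by \eqref{e:dual}.

  The other spectral sequence has terms $H^p\bigl( \sH_i(1) \bigr)$ in total
  degree $p - i$ and, for $r \geq 2$, its $r$-th differential sends position
  $(p,i)$ to position $(p+r, i+r-1)$.  We have $\sH_i = 0$ for $i < s$.  For $s
  \leq i < k$, the support of $\sH_i$ has dimension at most $s$, so only $p \leq
  s$ occurs.  For $i = k$, we have $p \leq m-1 < k$.  Therefore, there are no
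  terms of positive total degree and the only possible term of total degree zero
  is $H^s \bigl( \sH_s(1) \bigr)$.  No nonzero differential leaves this
  position, and a differential arriving there would start from a position with
  $i < s$.  We conclude that $\mathbb{H}^0(C) \cong H^s \bigl( \sH_s(1) \bigr)$.
\end{proof}

The first half of this proof uses only $m \geq 2$.  When $m \leq k$ and
\eqref{e:green} fails, all the groups $H^i \bigl( \sH_i(1) \bigr)$ vanish, so the
same argument recovers Green's theorem in every characteristic.

The next lemma shows that, for the modules we construct, minimality is
automatic.

\begin{lemma}
  \label{l:minimal}
  Let $X \subsetneq \PP$ be a nondegenerate variety of dimension $s \geq 1$ and
  let $k \geq m$.  Suppose that $a(u) = k-s$ on $X$ and $a(u) = 0$ off $X$.  If
  $K_k(M) \neq 0$, then $M$ is $k$-minimal and violates both {\upshape (A)} and
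  {\upshape (B)}.
\end{lemma}

\begin{proof}
  The hypotheses force $m \geq s+2 \geq 3$.  Let $M'$ be the submodule generated
  by a hyperplane $U \subset M_0$.  Its annihilator sheaf has fibres of
  dimension at most $k-s$ and is supported on $X \cap \PP(U)$, which has
  dimension $s-1$.  By Proposition~\ref{p:spectral}, $K_k(M')^*$ is the $s$-th
  cohomology of a sheaf supported on $X \cap \PP(U)$, so it is zero.  Every
  proper subspace lies in a hyperplane and $K_k$ preserves inclusions of
  submodules, so $M$ is $k$-minimal.  Statement (A) fails because $X \neq \PP$.
  The set $Z_{k-i}$ is empty for $i < s$ and equals $X$ for $s \leq i < m$.
  Since $X$ is not a linear space, it contains no linear space of dimension at
  least $s$, so (B) fails as well.
\end{proof}

It remains to produce syzygies.  Our tool for this is the following criterion.

\begin{theorem}
  \label{t:criterion}
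  Let $X \subsetneq \PP$ be a variety of dimension $s \geq 1$ and let $k \geq
  m$.  Suppose that $\sG$ has support $X$ and that $\sG|_X := \sG \otimes \sO_X$
  is locally free of rank $k-s$.  If the sheaf $\Tor_1^{\sO_{\PP}}(\sG, \sO_X)$
  surjects onto a direct sum $\sQ_1 \oplus \dotsb \oplus \sQ_s$, then $K_k(M)^*$
  surjects onto
  \[
  H^s \bigl( X, \sQ_1 \otimes \dotsb \otimes \sQ_s \otimes \det(\sG|_X) \otimes
  \sO_X(1) \bigr) \, .
  \]
\end{theorem}

\begin{proof}
  Let $\sK$ be the vector bundle $\Ker(\varphi|_X)$.  Parts (b) and (c) of
  Lemma~\ref{l:local} give a surjection $\sH_s \to D^s \sK \otimes
  \det(\sG|_X)$.  If $\mathcal{B}$ is the image of $\varphi$, then $\Tor_1(\sG,
  \sO_X)$ is the kernel of $\mathcal{B} \otimes \sO_X \to V^* \otimes \sO_X$.
  As $M_1^* \otimes \sO_X(-1)$ surjects onto $\mathcal{B} \otimes \sO_X$, the
  bundle $\sK$ surjects onto $\Tor_1(\sG, \sO_X)$.  We obtain a surjection
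  $(\pi_1, \dotsc, \pi_s) \colon \sK \to \sQ_1 \oplus \dotsb \oplus \sQ_s$.

  We claim that the restriction of $\pi_1 \otimes \dotsb \otimes \pi_s$ to $D^s
  \sK \subseteq \sK^{\otimes s}$ is still surjective.  Given germs $q_i$ of
  $\sQ_i$ at a point, choose germs $\kappa_i$ of $\sK$ with $\pi_i(\kappa_i) =
  q_i$ and $\pi_j(\kappa_i) = 0$ for $j \neq i$.  The symmetric tensor
  $\sum_{\sigma \in \mathfrak{S}_s} \kappa_{\sigma(1)} \otimes \dotsb \otimes
  \kappa_{\sigma(s)}$ maps to $q_1 \otimes \dotsb \otimes q_s$, which proves the
  claim.  Thus $\sH_s$ surjects onto $\sQ_1 \otimes \dotsb \otimes \sQ_s \otimes
  \det(\sG|_X)$.  The functor $H^s$ is right exact on coherent sheaves supported
  in $X$, so Proposition~\ref{p:spectral} finishes the proof.
\end{proof}

\section{Modules with a Prescribed Annihilator Locus}
\label{s:construction}

\noindent
In this section, we prove Theorem~\ref{t:main}.  A $0$-regular sheaf $\sG$ on
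$\PP = \PP^{m-1}$ is globally generated and the kernel of $H^0(\sG) \otimes
\sO_{\PP} \to \sG$ becomes globally generated after twisting by $\sO_{\PP}(1)$;
see Proposition~1.8.8 in \cite{L}, whose proof is independent of the
characteristic.  Hence $\sG$ is the cokernel of a matrix of linear forms, so it
is the annihilator sheaf of a module.  The obvious candidate $\sO_X(d)^{\oplus
  (k-s)}$ is $0$-regular for large $d$ and has the correct fibres, but the
cohomology group in Theorem~\ref{t:criterion} then tends to vanish.  The key
lemma modifies this sheaf so that $d$ stays fixed while the relations become as
negative as we wish.

\begin{lemma}
  \label{l:embedded}
  Let $X \subsetneq \PP$ be a variety of dimension $s \geq 1$, and choose $d$
  such that $\sO_X(d)$ is $0$-regular.  For every sufficiently large integer
  $t$, there is a $0$-regular sheaf $\sG_t$ on $\PP$ with support $X$ such that
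  \begin{enumerate}
  \item[(a)] $\sG_t|_X \cong \sO_X(d)^{\oplus s}$, and
  \item[(b)] there is a nonzero map $\Tor_1(\sG_t, \sO_X)^{\otimes s} \to
    \sO_X(-t)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\sI$ be the ideal sheaf of $X$ and let $\sN := \sI \otimes \sO_X$.  The
  sheaf $\sN$ has rank $m-1-s \geq 1$ on $X$, so its dual is nonzero.  Hence, we
  may fix an integer $e$ and a nonzero map $\theta \colon \sN \to \sO_X(e)$.
  Because $X$ is a variety, $\theta$ is surjective at the generic point.

  Let $t$ be any integer for which $b := t + s(d+e)$ is positive.  Choose a form
  of degree $b$ that does not vanish on $X$, and let $\Delta \subset X$ be the
  Cartier divisor that it defines.  Since $\dim \Delta = s-1$, there are linear
  forms $\ell_1, \dotsc, \ell_s$ with no common zero on $\Delta$.  Having fixed
  $\Delta$, use Serre vanishing to choose $c \geq 1$ such that $\sF := \sN
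  \otimes \sO_{\Delta}(d+c)$ is $0$-regular.  The map
  \[
  \varepsilon \colon \sI(d)^{\oplus s} \longrightarrow \sF \, , \qquad (g_1,
  \dotsc, g_s) \longmapsto \ell_1^c \, \overline{g}_1 + \dotsb + \ell_s^c \,
  \overline{g}_s \, ,
  \]
  where the bar denotes the image in $\sN \otimes \sO_{\Delta}(d)$, is
  surjective.  Set $\sJ := \Ker \varepsilon$ and $\sG_t := \sO_{\PP}(d)^{\oplus
    s} / \sJ$.  The inclusions $\sJ \subseteq \sI(d)^{\oplus s} \subseteq
  \sO_{\PP}(d)^{\oplus s}$ give an exact sequence
  \[
  0 \longrightarrow \sF \longrightarrow \sG_t \longrightarrow \sO_X(d)^{\oplus
    s} \longrightarrow 0 \, ,
  \]
  so $\sG_t$ is $0$-regular and has support $X$.  The same inclusions show that
  $\sJ \otimes \sO_X \to \sO_X(d)^{\oplus s}$ is the zero map.  This proves (a)
  and identifies $\Tor_1(\sG_t, \sO_X)$ with $\sJ \otimes \sO_X$.

  To prove (b), consider the composite map
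  \[
  \tau \colon \sJ \otimes \sO_X \longrightarrow \sN(d)^{\oplus s}
  \xrightarrow{\;\theta^{\oplus s}\;} \sO_X(d+e)^{\oplus s} \, .
  \]
  Away from $\Delta$ we have $\sJ = \sI(d)^{\oplus s}$, so $\tau$ is surjective
  at the generic point of $X$.  Taking determinants yields a nonzero map
  \[
  (\sJ \otimes \sO_X)^{\otimes s} \longrightarrow \sO_X \bigl( s(d+e) \bigr) \,
  , \qquad j_1 \otimes \dotsb \otimes j_s \longmapsto \det T \, ,
  \]
  where $T$ is the square matrix with columns $\tau(j_1), \dotsc, \tau(j_s)$.
  Applying $\theta \otimes \sO_{\Delta}$ to the equation defining $\sJ$ shows
  that $(\ell_1^c, \dotsc, \ell_s^c) \, T$ vanishes on the scheme $\Delta$.
  Multiplying by the adjugate of $T$, we see that $\ell_i^c \det T$ vanishes on
  $\Delta$ for every $i$.  At each point of $\Delta$ some $\ell_i$ is
  invertible, so $\det T$ itself vanishes on $\Delta$.  Therefore, the
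  determinant map factors through $\sO_X \bigl( s(d+e) \bigr) \otimes
  \sO_X(-\Delta) \cong \sO_X(-t)$.
\end{proof}

The order of the choices matters in this proof.  The integer $c$ depends on
$\Delta$ and can be enormous, but it affects neither $\sG_t|_X$ nor the target
of the map in (b).  We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Set $\rho := k-s$, so $\rho \geq s^2$, and choose $d$ such that $\sO_X(d)$ is
  $0$-regular.  The group $H^s \bigl( X, \sO_X(-j) \bigr)$ is dual to the space
  of sections of the $j$-th twist of the dualizing sheaf of $X$, so it is
  nonzero for all $j \gg 0$.  Choose $t$ so large that Lemma~\ref{l:embedded}
  applies and $H^s \bigl( X, \sO_X(\rho d + 1 - t) \bigr) \neq 0$.  The sheaf
  \[
  \sG := \sG_t^{\oplus s} \oplus \sO_X(d)^{\oplus (\rho - s^2)}
  \]
  is $0$-regular, so it is the annihilator sheaf of a module $M$ with $\PP(M_0)
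  = \PP^{m-1}$.  It has support $X$ and satisfies $\sG|_X \cong
  \sO_X(d)^{\oplus \rho}$.  Hence, $a(u)$ takes the required values.

  Let $\sQ := \Tor_1(\sG_t, \sO_X)$.  Since $\sQ^{\oplus s}$ is a direct summand
  of $\Tor_1(\sG, \sO_X)$, Theorem~\ref{t:criterion} shows that $K_k(M)^*$
  surjects onto $H^s \bigl( X, \sQ^{\otimes s}(\rho d + 1) \bigr)$.  The nonzero
  map $\sQ^{\otimes s} \to \sO_X(-t)$ from Lemma~\ref{l:embedded} has a cokernel
  supported in dimension less than $s$.  By right exactness of $H^s$, it induces
  a surjection
  \[
  H^s \bigl( X, \sQ^{\otimes s}(\rho d + 1) \bigr) \longrightarrow H^s \bigl( X,
  \sO_X(\rho d + 1 - t) \bigr) \neq 0 \, .
  \]
  Thus $K_k(M) \neq 0$, and Lemma~\ref{l:minimal} gives the remaining
  assertions.
\end{proof}

Together with Green's theorem, this settles Conjecture~\ref{c:strong} for every
value of the parameters.

\begin{corollary}
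  \label{c:pairs}
  Fix $1 \leq m \leq k$.  Conjecture~\ref{c:strong} holds for all $k$-minimal
  modules with $\dim M_0 = m$ if and only if $m \leq 2$.
\end{corollary}

\begin{proof}
  For $m \geq 3$, apply Theorem~\ref{t:main} to the rational normal curve in
  $\PP^{m-1}$.  For $m = 1$, the conjecture is \eqref{e:green}.  Let $m = 2$.
  If a nonzero $u \in M_0$ were annihilated by independent forms $v_1, \dotsc,
  v_k$, then $v_1 \wedge \dotsb \wedge v_k \otimes u$ would be a linear $k$-th
  syzygy of $Su$, contradicting minimality.  Hence $Z_k$ is empty, and
  \eqref{e:green} gives $Z_{k-1} = \PP^1$.
\end{proof}

\section{Explicit Counterexamples}
\label{s:explicit}

\noindent
We now prove Theorem~\ref{t:explicit}.  In both of the following subsections,
the syzygy is found by linear algebra alone, independently of
Theorem~\ref{t:criterion}.

\subsection{A Conic}

By Corollary~\ref{c:pairs}, the smallest case in which the conjecture can fail
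is $m = k = 3$.  Here, six variables suffice.

\begin{proof}[Proof of Theorem~\ref{t:explicit}\,{\upshape (a)}]
  All subscripts are read modulo $3$.  Let $V$ be the six-dimensional space
  spanned by $x_p$, $y_p$, $z_p$ for $1 \leq p \leq 3$, subject to $\sum x_p =
  \sum y_p = \sum z_p = 0$.  Let $M_0$ have basis $u_1, u_2, u_3$, and let $M_1$
  be the seven-dimensional space spanned by $f_p$, $g_p$, $h_p$, subject only to
  $\sum f_p = \sum h_p = 0$.  Define $M := M_0 \oplus M_1$ by
  \begin{align*}
    x_p u_p &= 0 \, , & x_{p+1} u_p &= f_p \, , & x_{p+2} u_p &= -f_p \, , \\
    y_p u_p &= -f_{p+1} \, , & y_{p+1} u_p &= g_p \, , & y_{p+2} u_p &= f_{p+1}
    - g_p \, , \\
    z_p u_p &= 0 \, , & z_{p+1} u_p &= h_p \, , & z_{p+2} u_p &= -h_p \, .
  \end{align*}
  Each row sums to zero, so this is well defined.

  We first exhibit the syzygy.  The element $\sigma := x_p \wedge x_{p+1}$ does
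  not depend on $p$.  Neither does $\gamma := x_{p+2} \wedge z_{p+2} - x_p
  \wedge z_{p+1}$, because
  \[
  (x_p + x_{p+1}) \wedge (z_p + z_{p+1}) - x_p \wedge z_{p+1} = x_p \wedge z_p -
  x_{p+1} \wedge z_{p+2} \, .
  \]
  Consider the nonzero element
  \[
  \omega := \sum_{p=1}^3 \bigl( x_p \wedge y_p \wedge z_p + x_p \wedge x_{p+1}
  \wedge z_{p+1} \bigr) \otimes u_p \in \Wedge^3 V \otimes M_0 \, .
  \]
  Using $\partial(x \wedge y \wedge z \otimes u) = y \wedge z \otimes xu - x
  \wedge z \otimes yu + x \wedge y \otimes zu$, we find that
  \[
  \partial \omega = \sum_{p=1}^3 \bigl( x_p \wedge z_p \otimes f_{p+1} - x_p
  \wedge z_{p+1} \otimes f_p + \sigma \otimes h_p \bigr) = \gamma \otimes
  \sum_{p=1}^3 f_p + \sigma \otimes \sum_{p=1}^3 h_p = 0 \, .
  \]
  Thus $K_3(M) \neq 0$.

  We next compute the annihilators.  To $x = \sum c_q x_q$, associate the
  numbers $\xi_p := c_{p+1} - c_{p+2}$.  This identifies the span of the $x_q$
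  with the space of triples having sum zero.  In the same way, associate triples
  $(\eta_p)$ and $(\zeta_p)$ to elements $y$ and $z$ in the spans of the $y_q$
  and the $z_q$.  Then $x u_p = \xi_p f_p$, $z u_p = \zeta_p h_p$, and $y u_p$
  equals $\eta_p g_p$ plus a multiple of $f_{p+1}$.  Suppose that $x+y+z$
  annihilates $u = \sum t_p u_p \neq 0$.  Comparing the coefficients of the
  $g_p$ gives $t_p \eta_p = 0$ for all $p$.  If $y \neq 0$, then at most one
  $\eta_p$ is zero, so for some $p$ the elements $u$ and $y$ are nonzero
  multiples of $u_p$ and $y_p$.  In that case $yu$ is a nonzero multiple of
  $f_{p+1}$, which cannot be cancelled by multiples of $f_p$ and $h_p$.  Hence
  $y = 0$, and therefore $xu = zu = 0$.

  The equation $xu = 0$ says that $t_1 \xi_1 = t_2 \xi_2 = t_3 \xi_3$, and the
  equation $zu = 0$ says the same for $(\zeta_p)$.  Consequently, $a(u)$ is
  twice the corank of
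  \[
  \begin{bmatrix}
    1 & 1 & 1 \\
    t_1 & -t_2 & 0 \\
    0 & t_2 & -t_3
  \end{bmatrix} \, .
  \]
  This matrix has rank at least $2$ and determinant $t_1 t_2 + t_1 t_3 + t_2
  t_3$, which defines a smooth conic in every characteristic.  So $a(u) = 2$ on
  this conic and $a(u) = 0$ elsewhere, and Lemma~\ref{l:minimal} completes the
  proof.
\end{proof}

\subsection{Pfaffian Hypersurfaces}

Let $\dim V = 2\delta$ and write $\iota_v$ for contraction with $v \in V$.  A
subspace $M_0 \subseteq \Wedge^2 V^*$ of alternating matrices defines a module
$M = M_0 \oplus M_1$, in which $M_1 := V^*$ and $vu := \iota_v u$.  The next
proposition needs no genericity hypothesis.

\begin{proposition}
  \label{p:pfaffian}
  Let $k \geq 4$ be even and let $M_0 \subseteq \Wedge^2 V^*$ have dimension
  $k$.  If $\binom{2\delta}{k-2} < \binom{\delta + k/2}{k-1}$, then $M$ has a
  linear $k$-th syzygy.
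\end{proposition}

\begin{proof}
  The inequality forces $\delta \geq k/2$.  Let $R := \Sym(M_0^*)$ and let $\Phi
  \in \Wedge^2 V^* \otimes R_1$ be the tautological alternating matrix, so that
  $\varphi(w) = - \iota_w \Phi$ for $w \in M_1^* = V$.  As in \cite[\S2]{BE},
  the coefficients of the divided power $\Phi^{(i)} \in \Wedge^{2i} V^* \otimes
  R_i$ are the Pfaffians of order $2i$ of $\Phi$, and we have $\iota_w
  \Phi^{(i+1)} = \Phi^{(i)} \wedge \iota_w \Phi$.  Let $P_i \subseteq R_i$ be
  the span of these Pfaffians.  Then $P_0 = R_0$ and, by expansion along a row,
  $P_{i+1} \subseteq R_1 P_i$.

  Fix $0 \leq i < \delta$.  Exterior multiplication by $\Phi^{(i)}$ is a map
  \[
  \Wedge^{2\delta - 2i} V^* \otimes R_1 \longrightarrow \Wedge^{2\delta} V^*
  \otimes R_{i+1} \cong R_{i+1}
  \]
  with image $R_1 P_i$.  It sends $\iota_w \Phi \wedge \eta$ to $\iota_w
  \Phi^{(i+1)} \wedge \eta$, which lies in $P_{i+1}$.  By \eqref{e:dual}, it
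  induces a surjection $K_{2\delta - 2i}(M)^* \to R_1 P_i / P_{i+1}$.

  Suppose that $K_k(M) = 0$.  Contraction with an element of $V^*$ anticommutes
  with $\partial$, and every nonzero element of $\Wedge^{j+1} V \otimes M_0$ has
  a nonzero contraction, so $K_j(M) = 0$ for all $j \geq k$.  Hence $P_{i+1} =
  R_1 P_i$ for all $0 \leq i \leq \delta - k/2$, and induction gives $P_{\delta
    - k/2 + 1} = R_{\delta - k/2 + 1}$.  The left side is spanned by
  $\binom{2\delta}{k-2}$ Pfaffians, whereas the right side has dimension
  $\binom{\delta + k/2}{k-1}$.  This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}\,{\upshape (b)}]
  Proposition~\ref{p:pfaffian} gives $K_k(M) \neq 0$.  The number $a(u)$ is the
  corank of the alternating matrix $u$, so it is even.  The alternating matrices
  of corank at least $2r$ have codimension $r(2r-1)$.  Since $M_0$ is general,
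  $Z_{2r}$ is either empty or of dimension $k-1-r(2r-1)$.  Moreover, by
  Bertini's theorem, $Z_2$ is an irreducible hypersurface of degree $\delta \geq
  2$ in $\PP^{k-1}$.

  For $r \geq 2$, a nonempty $Z_{2r}$ satisfies $\dim Z_{2r} + 2r < k$.  Hence,
  \eqref{e:green} holds only for $i = k-2$, and (B) fails because $Z_2$ contains
  no hyperplane.  For a hyperplane $U \subset M_0$, we have $\dim \bigl( Z_2
  \cap \PP(U) \bigr) = k-3$, so the submodule generated by $U$ does not satisfy
  \eqref{e:green}.  By Green's theorem, it has no linear $k$-th syzygy.
  Therefore, $M$ is $k$-minimal, and (A) fails because $Z_2 \neq \PP^{k-1}$.
\end{proof}

We finish with the smallest member of this family.

\begin{example}
  Take four general alternating $(18 \times 18)$-matrices, so that $k = 4$ and
  $\delta = 9$.  The Pfaffians of order $16$ are $\binom{18}{2} = 153$ forms of
  degree $8$ in four variables.  They cannot span the $165$-dimensional space of
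  all such forms, so the associated module has a linear fourth syzygy.  No three
  elements of $M_0$ generate a submodule with such a syzygy, and the only
  elements of $M_0$ annihilated by a linear form are those lying over a surface
  of degree $9$ in $\PP^3$.  \hfill $\diamond$
\end{example}

\end{document}
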